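\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[Double covers and stable fibrations]
{Double covers and stable fibrations over an elliptic curve with one singular fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castorena, Mendes Lopes and Pirola proved that every elliptic curve is the base of
stable fibrations with exactly one singular fibre. We give a short proof that uses
isogenies and double covers in place of monodromy. We also shorten the proof of their
statement for the square of a curve.
\end{abstract}

\maketitle

\section{Introduction}

By a fibration we mean a morphism with connected fibres from a smooth projective
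surface onto a smooth curve. It is stable if all its fibres are stable curves, and it
is then also semistable. Over an elliptic base, a fibration whose smooth fibres vary in
moduli must degenerate somewhere \cite[Th\'eor\`eme 4]{Sz}, and Parshin asserted that
it must do so at least twice \cite[Remark 3]{Pa}. Ishida \cite{Ish} found examples with
a single singular fibre, which is not semistable. Castorena, Mendes Lopes and Pirola
\cite{CMP} then proved that \emph{every elliptic curve $E$ is the base of stable
fibrations with exactly one singular fibre}. Their surface is the square of a curve of
genus $n+1$ and their fibres have genus $2nd+1$, where $(n,d)$ is $(1,4)$, $(2,8)$, or
$(n,4n+1)$ with $n\geq2$.

Sections 2 and 3 of this note give a more elementary proof of this existence theorem.
It works for every $n\geq1$ and $d\geq 4n$, on a product of two curves of genus $n+1$
(Theorem \ref{main}). Section 4 is not needed for existence. There we prove, in the
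same range, the statements of \cite[Section 3]{CMP} that are specific to the square of
a curve (Theorem \ref{square}). The inequalities of \cite[Section 2]{CMP} are
independent of the construction and are not discussed here.

The proof in \cite{CMP} uses the map $(a,b)\mapsto f(a)-f(b)$ for a primitive cover
$f\colon C\to E$ with one branch point. The cover comes from permutations through
Riemann's existence theorem, primitivity is checked example by example, and
connectedness of the fibres is deduced from the Stein factorization and intersection
theory. Catanese, Corvaja and Zannier \cite[Section 3]{CCZ} subtract two different
covers, with monodromy groups $D_4$ and $A_4$. A transitivity check on $16$ letters
gives them a fibration of genus $9$ whose singular fibre is irreducible. They also
obtain an example of genus $10$ over the Fermat cubic from the
Polizzi--Rito--Roulleau surface, a double cover of a blown-up abelian surface
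\cite[Section 1]{CCZ}. We take the difference map and its local study from \cite{CMP},
and the use of two covers from \cite{CCZ}. Double covers are also a classical source of
fibrations over $\mathbb P^1$ with few singular fibres \cite{Be,Ta}.

Our observation is that both covers can simply be double covers followed by isogenies,
as long as the two isogenies have no common factor. Each fibre is then a
$(\ZZ/2)^2$-cover of an elliptic curve, and it is connected because both generating
involutions have fixed points. The proof of Theorem \ref{main} therefore needs no
permutation groups, no primitivity, no Riemann existence theorem and no Stein
factorization.

\smallskip
\noindent{\bf Notations and conventions.}
The ground field is $\CC$. We fix an elliptic curve $E=\CC/\Lambda$, with origin $0$
and flat coordinate $z$. A cover is a nonconstant morphism of smooth connected
projective curves. It is primitive if it is not a composition of two covers of degree
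greater than $1$. Permutations act on the left.

\section{Generalities for the difference of two covers}

Let $n\geq1$. For $i=1,2$, let $f_i\colon C_i\to E$ be a cover of degree $d_i$, with
$C_i$ of genus $n+1$. Its ramification divisor $R_i$ is the divisor of $f_i^*dz$, so it
is canonical and has degree $2n$. The \emph{difference map} of $f_1$ and $f_2$ is
$$
\phi\colon S=C_1\times C_2\longrightarrow E,\qquad \phi(a,b)=f_1(a)-f_2(b).
$$
We write $F_t$ for its fibre over $t\in E$. The following computation is that of
\cite{CMP} and \cite{CCZ}.

\begin{proposition}\label{diff}
The difference map has the following properties.
\begin{enumerate}[i)]
\item Its critical points are the pairs $(a,b)$ with $a\in R_1$ and $b\in R_2$.
\item A smooth connected fibre has genus $n(d_1+d_2)+1$.
\item If $f_1$ and $f_2$ are branched only over $0$, then $F_0$ is singular and all
other fibres are smooth.
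\item If, in addition, $R_1$ and $R_2$ are reduced and the fibres are connected, then
$\phi$ is a stable fibration and $F_0$ has $4n^2$ nodes.
\end{enumerate}
\end{proposition}

\begin{proof}
The two components of $\phi^*dz$ are $f_1^*dz$ and $-f_2^*dz$. This gives i), and iii)
follows.

The divisor $R_1\times C_2+C_1\times R_2$ is canonical on $S$. The map $\phi$ has degree
$d_2$ on $\{a\}\times C_2$ and degree $d_1$ on $C_1\times\{b\}$. So
$K_S\cdot F_t=2n(d_1+d_2)$, and since $F_t^2=0$, adjunction gives ii).

In iv), each $f_i$ is $z_i\mapsto z_i^2$ in a suitable coordinate at a point of $R_i$.
Thus $\phi=z_1^2-z_2^2$ near each of the $4n^2$ critical points, which are therefore
nodes. No fibre has a rational component, since $C_1$ and $C_2$ have positive genus.
\end{proof}

\section{Double covers and stable fibrations}

We now choose two covers to which Proposition \ref{diff} applies.

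\begin{construction}\label{cons}
Let $\Lambda_1,\Lambda_2\subset\Lambda$ be sublattices of finite indices
$m_1,m_2\geq2n$ such that
$$
\Lambda_1+\Lambda_2=\Lambda .
$$
Put $E_i=\CC/\Lambda_i$ and let $p_i\colon E_i\to E$ be the natural isogeny. Choose a
set $B_i$ of $2n$ points in the kernel of $p_i$, and a double cover
$\kappa_i\colon C_i\to E_i$ branched exactly at $B_i$. Put $f_i=p_i\circ\kappa_i$.
\end{construction}

The double cover is obtained by extracting a square root. Choose $c\in E_i$ such that
$2nc$ is the sum of the points of $B_i$ in the group $E_i$. By Abel's theorem there is a
rational function $u$ on $E_i$ with divisor $\sum_{b\in B_i}[b]-2n[c]$, and we take for
$C_i$ the smooth projective model of $w^2=u$.

The curve $C_i$ has genus $n+1$ by the Hurwitz formula, and $f_i$ has degree $2m_i$. As
$p_i$ is \'etale, $R_i$ is reduced and lies over $0$. Only connectedness remains to be
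proved.

\begin{proposition}\label{conn}
For the covers of Construction \ref{cons}, every fibre of the difference map is
connected.
\end{proposition}

\begin{proof}
The map $\kappa=\kappa_1\times\kappa_2\colon S\to E_1\times E_2$ is the quotient by
$\langle\sigma_1,\sigma_2\rangle$, where $\sigma_i$ is the involution of $\kappa_i$
acting on the $i$-th factor. We have $F_t=\kappa^{-1}(A_t)$, where
$$
A_t=\{(x_1,x_2)\in E_1\times E_2:\ p_1(x_1)-p_2(x_2)=t\}.
$$
Let $(z_1,z_2)\in\CC^2$ represent a point of $A_0$. Then $z_1-z_2\in\Lambda$, so
$z_1-z_2=\lambda_1-\lambda_2$ with $\lambda_i\in\Lambda_i$, that is,
$z_1-\lambda_1=z_2-\lambda_2$. Hence $A_0$ is the image of the diagonal of $\CC^2$. Its
translate $A_t$ is therefore an irreducible curve that projects onto both $E_1$ and
$E_2$.

Let $Z$ be a connected component of the divisor $F_t$. As $Z$ is a projective curve and
$\kappa$ is finite, $\kappa(Z)=A_t$. So for each $i$ there is a point of $Z$ whose
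$i$-th coordinate lies over $B_i$. The involution $\sigma_i$ fixes this point and
permutes the connected components of $F_t$, whence $\sigma_i(Z)=Z$. It follows that
$Z=\kappa^{-1}(\kappa(Z))=F_t$.
\end{proof}

\begin{theorem}\label{main}
Let $E$ be any elliptic curve, and let $n\geq1$ and $d\geq4n$ be integers. There are
curves $C_1,C_2$ of genus $n+1$ and a stable fibration $C_1\times C_2\to E$ of genus
$2nd+1$ with exactly one singular fibre. This fibre has $4n^2$ nodes.
\end{theorem}

\begin{proof}
Let $\omega_1,\omega_2$ be a basis of $\Lambda$. Apply Construction \ref{cons} with
$m_1=2n$, $m_2=d-2n$ and
$$
\Lambda_1=\ZZ\,m_1\omega_1+\ZZ\,\omega_2,\qquad
\Lambda_2=\ZZ\,\omega_1+\ZZ\,m_2\omega_2 .
$$
Then $d_1+d_2=2d$, and Propositions \ref{diff} and \ref{conn} give the result.
\end{proof}

\noindent{\bf Examples.}

\smallskip
1) Take $n=1$, $\Lambda_1=2\Lambda$ and $\Lambda_2=3\Lambda$, so that $p_1$ and $p_2$
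can be identified with multiplication by $2$ and by $3$ on $E$. Then $\kappa_1$ is a
double cover of $E$ branched at two $2$-torsion points, and $\kappa_2$ is one branched
at two $3$-torsion points. The map
$$
(a,b)\longmapsto 2\kappa_1(a)-3\kappa_2(b)
$$
is a stable fibration of genus $27$ with one singular fibre.

\smallskip
2) For $n=1$, Theorem \ref{main} gives every odd genus $g\geq9$. When $g=9$, both $f_1$
and $f_2$ are of the same type as the dihedral cover of \cite{CCZ}.

\smallskip
3) The pairs $(n,d)=(1,4)$, $(2,8)$ and $(n,4n+1)$ give the genera $9$, $33$ and
$2n(4n+1)+1$ of \cite{CMP}, on surfaces with the same $K^2$, $p_g$ and $q$ as there.

\section{Primitive covers and the square of a curve}

Construction \ref{cons} requires two different covers. To have $f_1=f_2$, as in
\cite{CMP}, we do use the Stein factorization and Riemann's existence theorem. However,
connectedness follows at once from the finiteness of the critical set, and a single
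pair of permutations serves for all $n$ and $d$.

\begin{proposition}\label{prim}
In the setting of Section 2, if $f_1$ is primitive, then the fibres of $\phi$ are
connected.
\end{proposition}

\begin{proof}
Let $S\xrightarrow{\psi}Y\xrightarrow{h}E$ be the Stein factorization of $\phi$. If $h$
were ramified at $y$, the whole curve $\psi^{-1}(y)$ would be critical for $\phi$,
contrary to Proposition \ref{diff} i). So $h$ is \'etale and $Y$ has genus $1$. For
$b\in f_2^{-1}(0)$ we have $f_1=h\circ\psi(\cdot,b)$, and $\psi(\cdot,b)$ has degree
greater than $1$ because $C_1$ has genus at least $2$. Hence $\deg h=1$.
\end{proof}

We use Riemann's existence theorem in the following form \cite[Ch.~III, \S4]{Mi}. If
$\alpha,\beta\in S_d$ generate a transitive group $G$, there is a cover of $E$ of degree
$d$ with monodromy group $G$, unramified outside $0$, whose ramification indices over
$0$ are the cycle lengths of $[\alpha,\beta]=\alpha\beta\alpha^{-1}\beta^{-1}$. The
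cover is primitive if $G$ preserves no nontrivial partition of $\{1,\dots,d\}$, in
particular if $G$ is doubly transitive.

\begin{theorem}\label{square}
Let $f\colon C\to E$ be a primitive cover of degree $d$, with $C$ of genus $n+1\geq2$.
Let $\phi(a,b)=f(a)-f(b)$, and let $\Delta\subset C\times C$ be the diagonal.
\begin{enumerate}[i)]
\item The map $\phi$ is a fibration of genus $2nd+1$, and $F_0=\Delta+\Gamma$ with
$\Gamma$ effective and $\Delta\cdot\Gamma=2n$.
\item If $f$ is branched only over $0$, then $F_0$ is the only singular fibre. If the
ramification divisor is also reduced, then $\phi$ is stable.
\item For any $E$ and any $n\geq1$, a cover $f$ satisfying all these hypotheses exists
if and only if $d\geq4n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Delta\subset F_0$, we have $\Delta\cdot\Gamma=-\Delta^2=2n$. The rest of i) and
ii) follows from Propositions \ref{diff} and \ref{prim}.

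In iii) the bound is necessary, because $f^{-1}(0)$ contains $2n$ double points.
Conversely, for $d\geq4n$ put
$$
\alpha=(1,2,3)\prod_{k=1}^{n-1}(4k+1,\,4k+3),\qquad \beta=(2,3,\dots,d).
$$
These generate a doubly transitive group, since $\beta$ is a $(d-1)$-cycle and $\alpha$
moves its fixed point. As
$\beta\alpha\beta^{-1}=(1,3,4)\prod_{k=1}^{n-1}(4k+2,\,4k+4)$, we get
$$
[\alpha,\beta]=(1,4)(2,3)\prod_{k=1}^{n-1}(4k+1,\,4k+3)(4k+2,\,4k+4),
$$
a product of $2n$ disjoint transpositions. The associated cover is primitive, and its
ramification divisor is reduced, lies over $0$ and has degree $2n$. So $C$ has genus
$n+1$.
\end{proof}

For $(n,d)=(1,4)$ this pair is Example 1 of \cite{CMP}. The device of conjugating an
involution off its own support appears in Example 3 of that paper.

\medskip
\noindent{\bf Remark.}
By Theorem \ref{square} iii), the double covers of Theorem \ref{main} realize every pair
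$(n,d)$ that the construction of \cite{CMP} can produce. One can also reach every genus
$g\geq9$, even or odd: apply Propositions \ref{diff} and \ref{prim} to two covers from
Theorem \ref{square} iii), with $n=1$ and degrees $4$ and $g-5$.

\end{document}
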